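\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\GF{\mathrm{GF}}
\newcommand\PG{\mathrm{PG}}
\newcommand\rank{\operatorname{rank}}
\newcommand\End{\operatorname{End}}
\newcommand\im{\operatorname{im}}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\bF{\mathbb F}
\newcommand\bR{\mathbb R}
\newcommand\bb{\mathbf b}
\newcommand\bj{\mathbf j}
\renewcommand\le{\leqslant}

\title{Pseudo-ovals of $Q^-(5,q)$ as Delsarte designs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberg, Monzillo and Siciliano constructed a five-class association scheme on the lines of $Q^-(5,q)$, $q$ odd, that are disjoint from a given line, and they described pseudo-ovals and pseudo-conics as Delsarte designs of it. We give a short, self-contained proof of their theorem. Two elementary counts and one inner product yield the scheme, its eigenvalues and the design conditions. The characterisation of pseudo-conics by triples in perspective reduces to the description of the centraliser of a $2\times2$ matrix.
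\end{abstract}

{\it Keywords: Association scheme, Delsarte design, Elliptic quadric, Pseudo-conic}

{\it Math. Subj. Class.: 05E30, 51A50}

\section{Introduction}

Let $q$ be an odd prime power. A set of $q^2+1$ lines of $\PG(5,q)$ is a {\em pseudo-oval} if every three of its lines span $\PG(5,q)$. Field reduction turns the points of $\PG(2,q^2)$ into lines of $\PG(5,q)$, and it turns a non-degenerate conic into a pseudo-oval. The pseudo-ovals projectively equivalent to this one are the {\em pseudo-conics}.

Pseudo-ovals whose lines lie on an elliptic quadric $Q^-(5,q)$ were considered by Shult and Thas \cite{st} as a possible source of generalised quadrangles. Under the Klein correspondence they become the {\em special sets} of $H(3,q^2)$. Thas \cite{thas} recognised pseudo-conics by the property that their triples are {\em in perspective}, and Cossidente, King and Marino \cite{ckm} obtained the corresponding criterion for special sets. Bamberg, Monzillo and Siciliano \cite{bms} then attached a five-class association scheme $\mathfrak X_l$ to each line $l$ of the quadric. Their main result \cite[Theorem 5.6]{bms} says that a pseudo-oval containing $l$ gives a $\{1\}$-design of $\mathfrak X_l$, and that pseudo-conics are singled out by giving $\{1,5\}$-designs. Their proof determines all the intersection numbers of a scheme on $H(3,q^2)$, passes to the eigenmatrices, transfers the scheme by the Klein correspondence, and finally applies Thas's theorem.

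Recently, Bamberg and Kealley \cite{bk} showed that every special set is classical, so every pseudo-oval of $Q^-(5,q)$ is a pseudo-conic. To deduce a statement about designs from this, one still has to construct $\mathfrak X_l$ and find its eigenspaces, and that is the longest part of the proof in \cite{bms}.

Here we prove the whole theorem (Theorem \ref{main}), including the existence of the scheme, from linear algebra and the basic incidence properties of the quadric. We use no result of \cite{bk,bms,ckm,thas}, and we do not need the Klein correspondence. The idea is that the adjacency matrices are polynomials in three matrices $K$, $C$, $D$, each with an evident meaning. It is enough to count the entries of $C^2$ and $D^2$. The one further relation needed comes from the same inner product that proves the design property.

Several ingredients have antecedents. Schemes on the points opposite a point of a generalised quadrangle were studied by Hobart and Payne \cite{hp} and by Ghinelli and L\"owe \cite{gl}; the count for $C^2$ is of that kind. The graph with adjacency matrix $D-I$ is the Thas--Somma symplectic cover of a complete graph \cite[Section 12.5]{bcn}, and splitting the eigenspaces along the fibres is the usual way to treat such covers \cite{gh}. Proposition \ref{persp} is a form of \cite[Theorem 5.1]{thas} and \cite[Proposition 3.1]{bms}. Proposition \ref{conic} is a local form of Thas's characterisation. Local characterisations by triples in perspective are also studied in \cite{bv}, and we claim no novelty for that statement.

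Section \ref{background} fixes the terminology. In Section \ref{perspective} we represent lines by operators and obtain a criterion for perspectivity. Section \ref{scheme} constructs the scheme. Section \ref{designs} proves the main theorem and deduces the second characterisation of pseudo-conics given in \cite{bms}. Section \ref{remarks} contains some closing comments.

\section{Background theory}\label{background}

Throughout, $V$ is a $6$-dimensional vector space over $\GF(q)$, $q$ odd, carrying an elliptic quadratic form $Q$ with polar form $\bb$ and polarity $\perp$. Dimensions are vector dimensions, and a {\em solid} is a $4$-dimensional subspace. The points and lines of $Q^-(5,q)$ are the totally singular subspaces of dimensions $1$ and $2$. We use three standard facts about them \cite{pt}.
\begin{itemize}
\item[(Q1)] If $m$ is a line of the quadric, then every singular vector of $m^\perp$ lies in $m$.
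\item[(Q2)] Each point of the quadric is on $q^2+1$ of its lines. If the point is not on the line $m$ of the quadric, then exactly one of these meets $m$. In particular, there are no triangles.
\item[(Q3)] Two disjoint lines of the quadric span a non-degenerate solid, which meets the quadric in a $Q^+(3,q)$. The lines of the quadric meeting both are $q+1$ in number and partition the points of this $Q^+(3,q)$.
\end{itemize}
Let $l_1,l_2,l_3$ be lines of the quadric that span $V$. They are {\em in perspective} if the three solids
\[
\Sigma_i=\langle l_i,\ l_j^\perp\cap l_k^\perp\rangle,\qquad \{i,j,k\}=\{1,2,3\},
\]
have a line in common.

Let $R_0,\ldots,R_d$ be non-empty symmetric relations that partition $X\times X$, with $R_0$ the diagonal, and let $A_0=I,A_1,\ldots,A_d$ be their adjacency matrices. The relations form a {\em symmetric association scheme} when the real span of the $A_i$ is closed under multiplication. This span then has a basis $E_0,\ldots,E_d$ consisting of the orthogonal projections onto the maximal common eigenspaces $V_0,\ldots,V_d$. The $(j,i)$-entry of the {\em first eigenmatrix} $\cP$ is the eigenvalue of $A_i$ on $V_j$. We write $\bj$ and $J$ for the all-ones vector and matrix.

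For a non-empty $Y\subseteq X$, let $\chi_Y$ be its characteristic row vector and put
\[
e_i(Y)=|R_i\cap Y^2|=\chi_YA_i\chi_Y^\top .
\]
Following Delsarte \cite{del}, $Y$ is an {\em $M$-clique} if $e_i(Y)=0$ for all $i\notin M$, and a {\em $T$-design} if $\chi_YE_j=0$ for all $j\in T$. Note that $\|\chi_YE_j\|^2=\chi_YE_j\chi_Y^\top$.

\section{The perspective property in operator form}\label{perspective}

Fix a line $l$ of the quadric, and let $\cX$ be the set of lines of the quadric disjoint from $l$. Choose any $m_0\in\cX$. By (Q1) and (Q3), $W=\langle l,m_0\rangle^\perp$ is an anisotropic $2$-dimensional complement to $\langle l,m_0\rangle$. Write $x\cdot y=\frac12\bb(x,y)$ for $x,y\in W$. Identify $m_0$ with $W$ by any linear isomorphism, and then $l$ with $W$ by means of the non-degenerate pairing $-\bb$ between $m_0$ and $l$. In this way $V=W^3$ and
\[
Q(x,y,z)=y\cdot y-x\cdot z,\qquad m_0=\{(x,0,0):x\in W\},\qquad l=\{(0,0,z):z\in W\}.
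\]
Let $F^*$ denote the adjoint of $F\in\End(W)$, and let $Z=\{s\in\End(W):s^*=-s\}$. The elements of $Z$ correspond to the alternating forms on $W$. Hence $\dim Z=1$, and {\em every non-zero element of $Z$ is invertible}.

By (Q1), a line of $\cX$ is disjoint from $l^\perp=\{(0,y,z):y,z\in W\}$, so it has the form $\{(x,Fx,Tx):x\in W\}$. Such a subspace is totally singular exactly when $T-F^*F\in Z$. Thus $\cX$ consists of the $q^5$ lines
\[
L(F,s)=\{(x,\,Fx,\,(F^*F+s)x):x\in W\},\qquad F\in\End(W),\ s\in Z,
\]
and the arbitrarily chosen line $m_0$ is $L(0,0)$. For $m\in\cX$, let $m(x)$ be the vector of $m$ with first coordinate $x$. For $m=L(F,s)$ and $n=L(G,t)$, define
\[
r(m,n)=\rank(F-G),\qquad \delta(m,n)=s-t+\omega(F,G)\in Z,
\]
where $\omega(F,G)=F^*G-G^*F$.

\begin{lemma}\label{incidence}
Let $m,n\in\cX$. Then $\dim\langle l,m,n\rangle=4+r(m,n)$. Moreover, $m$ and $n$ have a common point if and only if $r(m,n)\le1$ and $\delta(m,n)=0$.
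\end{lemma}

\begin{proof}
Modulo $l$, the lines $m=L(F,s)$ and $n=L(G,t)$ are the graphs of $F$ and $G$, whose span has dimension $2+\rank(F-G)$. If $Fx=Gx$, then $(F^*F-G^*G)x=\omega(F,G)x$. Therefore $m(x)=n(x)$ if and only if $(F-G)x=0$ and $\delta(m,n)x=0$. For $x\neq0$, the last condition means that $\delta(m,n)=0$.
\end{proof}

\begin{proposition}\label{persp}
Let $m,n\in\cX$ with $\langle l,m,n\rangle=V$. Then $l,m,n$ are in perspective if and only if $\delta(m,n)=0$.
\end{proposition}

\begin{proof}
Let $m=L(F,s)$, $n=L(G,t)$, $\delta=\delta(m,n)$ and $l(x)=(0,0,-x)$. Expanding the form gives
\[
\bb(l(x),m(x'))=\bb(l(x),n(x'))=x\cdot x',\qquad \bb(m(x),n(x'))=x\cdot Mx',
\]
where $M=\delta-(F-G)^*(F-G)$. Write each vector of $V$ as $l(x_1)+m(x_2)+n(x_3)$. In these coordinates we have
\[
\begin{array}{lll}
l^\perp:\ x_2+x_3=0,\qquad & m^\perp:\ x_1+Mx_3=0,\qquad & n^\perp:\ x_1+M^*x_2=0,\\[2pt]
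\Sigma_1:\ Mx_3=M^*x_2, & \Sigma_2:\ x_1=M^*x_3, & \Sigma_3:\ x_1=Mx_2 .
\end{array}
\]
A vector lying in all three $\Sigma_i$ satisfies $(M+M^*)(x_3-x_2)=0$. The operator $M+M^*=-2(F-G)^*(F-G)$ is invertible by Lemma \ref{incidence}, so $x_2=x_3$. Since $M-M^*=2\delta$, we obtain
\[
\Sigma_1\cap\Sigma_2\cap\Sigma_3=\{l(Mx)+m(x)+n(x):\delta x=0\}.
\]
This is a line if $\delta=0$, and it is zero otherwise.
\end{proof}

\section{The five-class association scheme on $Q^-(5,q)$}\label{scheme}

The relations of \cite{bms} on $\cX$ are defined by the middle column of the following table. Their description by $r$ and $\delta$ comes from Lemma \ref{incidence} and Proposition \ref{persp}.
\[
\begin{array}{c|l|cc}
 & \text{condition on }(m,n) & r(m,n) & \delta(m,n)\\ \hline
R_0 & m=n & 0 & 0\\
R_1 & m\neq n,\ \text{and $m,n$ meet} & 1 & 0\\
R_2 & m\neq n,\ \text{and }\dim\langle l,m,n\rangle=4 & 0 & \neq0\\
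R_3 & m,n\text{ are disjoint, and }\dim\langle l,m,n\rangle=5 & 1 & \neq0\\
R_4 & l,m,n\text{ span $V$ and are not in perspective} & 2 & \neq0\\
R_5 & l,m,n\text{ span $V$ and are in perspective} & 2 & 0
\end{array}
\]
These relations are symmetric and partition $\cX\times\cX$. Taking $m=L(F,s)$ and $n=L(0,0)$ shows that none is empty. Put
\[
K=A_0+A_2,\qquad D=A_0+A_1+A_5,\qquad C=(q+1)A_0+A_1 .
\]
So $K$ records whether $r=0$, $D$ records whether $\delta=0$, and $C$ counts common points.

Call the set $\{L(F,s):s\in Z\}$, for a fixed $F$, a {\em fibre}. As $k$ runs through a fibre, $r(k,n)$ is constant and $\delta(k,n)$ takes each value in $Z$ once. Hence
\begin{equation}\label{fibre}
K^2=qK,\qquad KA_1=A_1+A_3,\qquad KA_5=A_4+A_5,\qquad KD=J .
\end{equation}
These products are symmetric, so $K$ commutes with $C$ and $D$. Also, every $A_i$ is a polynomial in $K,C,D$:
\begin{equation}\label{poly}
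A_1=C-(q+1)I,\quad A_2=K-I,\quad A_3=A_2A_1,\quad A_5=D-I-A_1,\quad A_4=A_2A_5 .
\end{equation}

\begin{lemma}\label{counts}
We have $D^2=q^4I+q^3(J-K)$ and $C^2=q(q+1)C-KC+(q+1)J$.
\end{lemma}

\begin{proof}
For a basis $u,v$ of $W$ we have $u\cdot\omega(F,G)v=Fu\cdot Gv-Gu\cdot Fv$. Since $Gu$ and $Gv$ can be chosen freely, the alternating map $\omega$ is non-degenerate. Let $m=L(F,s)$ and $n=L(G,t)$. Each fibre, say the one belonging to $H$, contains one line $k$ with $\delta(m,k)=0$. This line also has $\delta(k,n)=0$ exactly when $\omega(F-G,H)=t-s$. The number of such $H$ is $q^3$ if $F\ne G$, is $q^4$ if $m=n$, and is $0$ otherwise. This proves the first identity.

For the second, we count the lines of $\cX\setminus\{m,n\}$ that meet both $m$ and $n$. By (Q2), each point of the quadric outside $l$ is on $q^2$ lines of $\cX$. So the count is $(q+1)(q^2-1)$ if $m=n$, and $q^2-2$ if $(m,n)\in R_1$. Now let $m$ and $n$ be disjoint. By (Q3), we must discard from their $q+1$ transversals one for each point of $l\cap\langle m,n\rangle$; no transversal contains two such points, as $l$ is not a transversal. This intersection has dimension $2-r(m,n)$, so the count is $0$, $q$, $q+1$ for $r(m,n)=0,1,2$. We have now found $A_1^2$, and with \eqref{fibre} we obtain the entries
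\[
\begin{array}{c|ccccc}
 & R_0 & R_1 & R_2 & R_3 & R_4\cup R_5\\ \hline
C & q+1 & 1 & 0 & 0 & 0\\
KC & q+1 & 1 & q+1 & 1 & 0\\
C^2 & q(q+1)^2 & q^2+2q & 0 & q & q+1
\end{array}
\]
The identity holds in each column.
\end{proof}

The subspace $\ker K$ of $\bR^{\cX}$ is invariant under $D$, and $J=KD$ vanishes on it. So $D^2=q^4I$ on $\ker K$. Let $V_5$ be the $(-q^2)$-eigenspace of $D$ in $\ker K$. The orthogonal projection onto $V_5$ is
\[
E_5=\tfrac12\,(I-q^{-1}K)(I-q^{-2}D)=\tfrac12\,(I-q^{-1}K-q^{-2}D+q^{-3}J).
\]
The next lemma is used twice: first to construct the scheme, and later for pseudo-ovals.

\begin{lemma}\label{key}
If $Y\subseteq\cX$ has $|Y|=q^2$ and $e_2(Y)=0$, then
\[
\|\chi_YE_5\|^2=\frac{e_3(Y)+e_4(Y)}{2q^2}.
\]
Consequently, $C$ vanishes on $V_5$.
\end{lemma}

\begin{proof}
Put $\nu=e_3(Y)+e_4(Y)$. Then $\chi_YK\chi_Y^\top=q^2$ and $\chi_YD\chi_Y^\top=q^4-\nu$, so
\[
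2\chi_YE_5\chi_Y^\top=q^2-q-q^{-2}(q^4-\nu)+q=q^{-2}\nu .
\]
For a point $p$ of the quadric outside $l$, the $q^2$ lines of $\cX$ through $p$ form a $\{0,1\}$-clique. Its characteristic vector $\chi_p$ therefore satisfies $\chi_pE_5=0$. As $C=\sum_p\chi_p^\top\chi_p$, we get $CE_5=0$, and $E_5C=0$ by transposition.
\end{proof}

\begin{theorem}\label{eigen}
$\mathfrak X_l=(\cX,\{R_i\}_{0\le i\le5})$ is a symmetric association scheme with first eigenmatrix
{\small
\[
\cP=\begin{pmatrix}
1 & (q^2-1)(q+1) & q-1 & (q^2-1)^2 & (q^3-q)(q-1)^2 & (q^3-q)(q-1)\\
1 & q^2-q-1 & q-1 & q^3-2q^2+1 & -q(q-1)^2 & -q(q-1)\\
1 & q^2-1 & -1 & 1-q^2 & 0 & 0\\
1 & -q-1 & q-1 & 1-q^2 & q(q-1) & q\\
1 & -q-1 & -1 & q+1 & -q(q+1) & q(q+1)\\
1 & -q-1 & -1 & q+1 & q(q-1) & -q(q-1)
\end{pmatrix}.
\]}
\end{theorem}

\begin{proof}
The symmetric matrices $K,C,D$ commute with $K$ and have constant row sums $q$, $q^2(q+1)$, $q^4$. So they preserve each summand of
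\[
\bR^{\cX}=V_0\perp N\perp\ker K,\qquad V_0=\langle\bj\rangle,\quad N=\im K\cap\bj^\perp .
\]
On $N$ we have $K=qI$ and $J=0$. Hence $D=0$ there by \eqref{fibre}, and $C^2=q^2C$ by Lemma \ref{counts}. Let $V_1$ and $V_3$ be the eigenspaces of $C$ in $N$ for $q^2$ and $0$.

Next, $\ker K=N'\perp V_5$, where $D=q^2I$ on $N'$. By Lemma \ref{key}, $C$ vanishes on $V_5$; being symmetric, it preserves $N'$. On $N'$ we have $C^2=q(q+1)C$ by Lemma \ref{counts}. Let $V_2$ and $V_4$ be the eigenspaces of $C$ in $N'$ for $q(q+1)$ and $0$.

Thus $\bR^{\cX}=V_0\perp\cdots\perp V_5$, and our three matrices act by the following scalars:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 & V_0 & V_1 & V_2 & V_3 & V_4 & V_5\\ \hline
K & q & q & 0 & q & 0 & 0\\
C & q^2(q+1) & q^2 & q(q+1) & 0 & 0 & 0\\
D & q^4 & 0 & q^2 & 0 & q^2 & -q^2
\end{array}
\end{equation}
By \eqref{poly}, the six linearly independent matrices $A_i$ lie in the span of the orthogonal projections $E_0,\ldots,E_5$ onto the $V_j$. Hence no $E_j$ is zero and the two spans coincide. In particular, the span of the $A_i$ is closed under multiplication. Substituting \eqref{table} into \eqref{poly} gives $\cP$.
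\end{proof}

This is the matrix of \cite[Theorem 4.8]{bms}, with the rows in the same order. So our numbering of the eigenspaces, and hence of the designs, agrees with the one used there.

\section{Pseudo-ovals as designs in the scheme $\mathfrak X_l$}\label{designs}

\begin{proposition}\label{cliques}
Let $Y\subseteq\cX$ with $|Y|=q^2$. Then $Y$ is a $\{1\}$-design if and only if it is a $\{0,4,5\}$-clique, and $Y$ is a $\{1,5\}$-design if and only if it is a $\{0,5\}$-clique.
\end{proposition}

\begin{proof}
From \eqref{table} we read off $KC=q^3(q+1)E_0+q^3E_1$, where $E_0=q^{-5}J$. On the other hand, $KC=(q+1)(A_0+A_2)+A_1+A_3$. Comparing the two expressions for $\chi_YKC\chi_Y^\top$ and cancelling $q^2(q+1)$ gives
\[
q^3\|\chi_YE_1\|^2=e_1(Y)+(q+1)e_2(Y)+e_3(Y).
\]
This proves the first assertion. If $Y$ is a $\{0,4,5\}$-clique, then Lemma \ref{key} shows that $\chi_YE_5=0$ exactly when $e_4(Y)=0$, and the second assertion follows.
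\end{proof}

\begin{proposition}\label{conic}
Let $Y\subseteq\cX$ with $|Y|=q^2$. Then $Y$ is a $\{0,5\}$-clique if and only if $Y\cup\{l\}$ is a pseudo-conic.
\end{proposition}

\begin{proof}
Let $Y$ be a $\{0,5\}$-clique, and choose coordinates with $L(0,0)\in Y$. Every other line of $Y$ is then of the form $L(G,0)$ with $G$ invertible. For one such $G$, the isometry $(x,y,z)\mapsto(Gx,y,(G^*)^{-1}z)$ fixes $l$ and $L(0,0)$ and sends $L(G,0)$ to $L(1,0)$. So we may also assume that $L(1,0)\in Y$.

Let $\bF=\{F:L(F,0)\in Y\}$, a set of $q^2$ operators on which $\omega$ vanishes. For $F,G\in\bF$, the equation $\omega(F,1)=0$ says that $F^*=F$, and then $\omega(F,G)=0$ says that $FG=GF$. Since $q^2>q$, there is a non-scalar $F_0\in\bF$. The centraliser of a non-scalar $2\times2$ matrix is the algebra it generates, which has $q^2$ elements. Hence $\bF=\GF(q)[F_0]$. Its non-zero elements are invertible operators, so $\bF$ is a field of order $q^2$. Now $W$ is $1$-dimensional over $\bF$, and $V\cong\bF^3$. The lines $L(F,0)=\{(x,Fx,F^2x):x\in W\}$ and $l$ are the points $(1,F,F^2)$ and $(0,0,1)$ of the conic $X_2^2=X_1X_3$.

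Conversely, let $\cS=Y\cup\{l\}$ be a pseudo-conic, and view $V$ as a $\GF(q^2)$-space in which $\cS$ is a conic. We claim that the tangent at $m\in\cS$ is the solid $m^\perp$. If not, some $v\in m^\perp$ lies off the tangent, and so on a secant $m\oplus n$ with $n\in\cS\setminus\{m\}$. The component of $v$ in $n$ is then a singular vector of $m^\perp\setminus m$, contrary to (Q1).

Given three elements of $\cS$, take them as the vertices of the triangle of reference, and scale the coordinates so that the conic is $X_1X_2+X_2X_3+X_3X_1=0$. The tangent at the $i$-th vertex is $X_j+X_k=0$, and so $\Sigma_i$ is $X_j=X_k$. All three $\Sigma_i$ contain the point $(1,1,1)$, which is a line of $\PG(5,q)$. Thus every three elements of $\cS$ are in perspective, and $Y$ is a $\{0,5\}$-clique.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{bms}}]\label{main}
Let $\cS$ be a pseudo-oval consisting of lines of $Q^-(5,q)$, $q$ odd.
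\begin{itemize}
\item[(a)] For every $l\in\cS$, the set $\cS\setminus\{l\}$ is both a $\{0,4,5\}$-clique and a $\{1\}$-design of $\mathfrak X_l$.
\item[(b)] These three conditions are equivalent:
\begin{itemize}
\item[(i)] for every $l\in\cS$, the set $\cS\setminus\{l\}$ is a $\{0,5\}$-clique of $\mathfrak X_l$;
\item[(ii)] for every $l\in\cS$, the set $\cS\setminus\{l\}$ is a $\{1,5\}$-design of $\mathfrak X_l$;
\item[(iii)] $\cS$ is a pseudo-conic.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Let $l\in\cS$. Any two lines of $Y=\cS\setminus\{l\}$ span $V$ together with $l$, so $Y$ is a $\{0,4,5\}$-clique of size $q^2$. Now apply Propositions \ref{cliques} and \ref{conic}.
\end{proof}

\subsection*{The subsets of type $\cU_{p_1,p_2}$}

We recall a construction from \cite[Section 3.1]{bms}. Take a non-degenerate hyperplane $\Pi$ with $l\not\subset\Pi$, and put $B=l\cap\Pi$ and $\sigma=\langle l,\Pi^\perp\rangle\cap\Pi$. If $p_1$ is a line of the quadric with $B\subset p_1\subset\Pi$, then the plane $\langle p_1,\sigma\rangle$ contains exactly one more line $p_2$ of the quadric, also through $B$. Let $\cO_i$ consist of the lines of $\cX$ that lie in $\Pi$ and meet $p_i$. The set $\cU_{p_1,p_2}=\cO_1\cup\cO_2$ is {\em constructed on the flag} $(B,l)$.

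\begin{corollary}[{\cite[Theorem 5.13]{bms}}]\label{usets}
A pseudo-oval $\cS$ of $Q^-(5,q)$ is a pseudo-conic if and only if, for every $l\in\cS$, every set $\cU_{p_1,p_2}$ constructed on a flag $(B,l)$ contains $0$ or $2$ lines of $\cS\setminus\{l\}$.
\end{corollary}

\begin{proof}
Fix $l\in\cS$ and $m\in Y=\cS\setminus\{l\}$, and take coordinates with $m=L(0,0)$. We list the sets $\cU_{p_1,p_2}$ containing $m$; by symmetry we may suppose that $m\in\cO_1$. The possible hyperplanes are $\Pi=(u,v,0)^\perp$ with $u,v\in W\setminus\{0\}$, and then $B=\{(0,0,z):u\cdot z=0\}$. Choose $c\in W$ with $u\cdot c=1$. Apart from $l$, the lines of the quadric through $B$ are
\[
p(y)=\langle B,\,(u,y,(y\cdot y)c)\rangle,\qquad y\in W,
\]
and $L(F,s)$ meets $p(y)$ exactly when $Fu=y$. So $p_1=p(0)$. We have $\sigma=\langle B,(u,v,2(v\cdot v)c)\rangle$. Modulo $B$, the plane $\langle p_1,\sigma\rangle$ consists of the vectors $(\alpha u,\beta v,2\beta(v\cdot v)c)$, on which $Q$ takes the value $(v\cdot v)\beta(\beta-2\alpha)$. Hence $p_2=p(2v)$. The line $L(F,s)$ lies in $\Pi$ if and only if $F^*(2v-Fu)+su=0$, and therefore
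\[
\cO_2=\{L(F,0):Fu=2v\}.
\]

Since $r=2$ on pairs of distinct lines of $Y$, the map $L(F,s)\mapsto Fu$ is a bijection from $Y$ to $W$. So $Y\cap\cO_1=\{m\}$, and there is a unique $n=L(F,s)\in Y$ with $Fu=2v$. Thus $\cU_{p_1,p_2}$ contains two lines of $Y$ if $s=\delta(n,m)$ is zero, and one line otherwise. As $v$ varies, $n$ runs through $Y\setminus\{m\}$. Letting $m$ vary as well, we see that the intersection condition holds at $l$ exactly when $Y$ is a $\{0,5\}$-clique. Proposition \ref{conic} completes the proof.
\end{proof}

\section{Concluding remarks}\label{remarks}

Propositions \ref{cliques} and \ref{conic} concern a single line $l$, and they do not assume that $Y\cup\{l\}$ is a pseudo-oval. Hence the $\{1,5\}$-designs of size $q^2$ in $\mathfrak X_l$ are precisely the sets $\cS\setminus\{l\}$, where $\cS$ is a pseudo-conic of the quadric containing $l$. Proposition \ref{cliques} also gives a converse to Theorem \ref{main}(a): a set $\cS$ of $q^2+1$ pairwise disjoint lines of the quadric is a pseudo-oval as soon as $\cS\setminus\{l\}$ is a $\{1\}$-design of $\mathfrak X_l$ for every $l\in\cS$.

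Finally, the theorem of Bamberg and Kealley \cite{bk} shows that the equivalent conditions in Theorem \ref{main}(b) and Corollary \ref{usets} hold for every pseudo-oval of $Q^-(5,q)$. We have neither used nor reproved that result.

\end{document}
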